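# Specific heat of a kinetically constrained driven lattice gas: from three sites to the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Away from equilibrium, the specific heat is sensitive to kinetic barriers. Dolai and Maes showed this for a driven exclusion process with births and deaths, treating density-dependent barriers on a ring of three sites. We derive the low-temperature specific heat of that interacting model for every ring size $N$, with errors that are uniform in $N$. The limits $T\downarrow0$ and $N\uparrow\infty$ do not commute. The range of Fermi energies in which the specific heat tends to $-\infty$ shrinks as $1/N$. In the infinite system, negative values survive only in a window of width of order $T$. The Third Law is still violated, and a new zero-temperature transition appears, beyond which the divergence no longer depends on the barrier height. In three or more dimensions, the exponential divergence is replaced by the power law $T^{-2}$.

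## 1. Introduction

A specific heat is meant to characterize a material, independently of the size of the sample. In equilibrium, with short-range forces, it is an energy variance per site, and a sample larger than the correlation length already gives the bulk value. A driven system dissipates continuously, and its heat capacity is defined by the excess heat that accompanies a slow change of the bath temperature [2,3]. That quantity involves relaxation times. It can therefore depend strongly on the system size even when there are no static correlations.

Dolai and Maes [1] computed this specific heat for an asymmetric exclusion process that exchanges particles with a bath across a kinetic barrier. For a uniform barrier the density obeys a closed equation, and they obtained a formula for all sizes, which can diverge at zero temperature. A density-dependent barrier destroys that closure. They solved this case for three sites and found that the specific heat can also diverge to $-\infty$.

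Extensions of the Third Law [4,5] and the analysis of negative heat capacities in [6] concern a fixed finite state space. Macroscopic results are available for mean-field spin models [7,8] and for the harmonic chain [9]. To our knowledge, the specific heat of the constrained gas of [1] has not been determined beyond three sites.

The present paper treats all sizes, including the thermodynamic limit. The births and deaths are those of a softened Fredrickson–Andersen model [10], and we borrow from that subject. Its relation to the reaction $A+A\rightleftharpoons A$, the resulting time scales and the critical dimension two are known for reversible dynamics [11,12,13]. So is the observation that branching followed by coalescence acts as a hop. We also use empty intervals [14,15] and the dual norm of the Dirichlet form [16]. The empty-interval equations close when coalescence and hopping rates coincide and isolated particles cannot disappear. Neither condition holds here, and the main work is to control the resulting errors in the presence of driving.

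Section 2 specifies the model and Section 3 its calorimetry. The results are in Section 4, and their proofs are in the Appendices.

## 2. Driven dynamics

We take the model of [1] on a ring of $N\ge3$ sites with occupations $\eta_x\in\{0,1\}$. A particle jumps to an empty neighboring site at rate $\nu/(1+e^{-\beta\zeta})$ clockwise and $\nu/(1+e^{\beta\zeta})$ counterclockwise. Here $\beta=1/T$, and $\zeta>0$ is the driving. At site $x$, a particle leaves at rate $\tilde\nu e^{-\beta\Delta(x,\eta)}$ and enters at rate $\tilde\nu e^{\beta\mu}e^{-\beta\Delta(x,\eta)}$, where $\mu$ is the Fermi energy.

We treat both barriers of [1] and label them by $j$.

- **High-density barrier ($j=1$).** $\Delta(x,\eta)=\Delta>0$ when both neighbors of $x$ are occupied, and it is zero otherwise. Put $\sigma_x=1-\eta_x$ and $h=\mu$.
- **Low-density barrier ($j=0$).** $\Delta(x,\eta)=\Delta>0$ when both neighbors are empty, and it is zero otherwise. Put $\sigma_x=\eta_x$ and $h=-\mu$.

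A site with $\sigma_x=1$ is called a *facilitator*. It costs energy $h$ and removes the barrier at its neighbors. Define

$$
z=e^{-\beta h},\qquad \kappa=\tilde\nu z^{-j},\qquad a=\kappa e^{-\beta\Delta},\qquad q=\frac z{1+z},\qquad\theta=1-q. \tag{1}
$$

A facilitator at $x$ disappears at rate $k_x$ and appears at rate $zk_x$, where

$$
k_x=\begin{cases}\kappa&\text{if }\sigma_{x-1}+\sigma_{x+1}\ge1,\\ a&\text{otherwise.}\end{cases} \tag{2}
$$

Facilitators hop with exclusion, at rate $p$ to the right and $p'$ to the left, with $p+p'=\nu$.

The stationary distribution is the product measure with $\langle\sigma_x\rangle=q$. We write $L$ for the backward generator and $\bar f=f-\langle f\rangle$. The configuration without facilitators, in which every site is blocked, is denoted by $\varnothing$.

## 3. Calorimetry

Let $M=\sum_x\sigma_x$, $W=\sum_x\sigma_x(1-\sigma_{x+1})$ and $\Gamma=\tanh(\beta\zeta/2)$. The expected heat flux to the bath is $-hLM+\zeta\nu\Gamma W$, the second term being the Joule heat [1].

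The quasipotential $V$ is the time integral of the excess flux. With $G=\int_0^\infty e^{tL}\,dt=(-L)^{-1}$ on centered functions,

$$
V=h\bar M+\zeta\nu\Gamma\,G\bar W .
$$

The heat capacity is $Nc_N=\beta^2\langle dV/d\beta\rangle$. Differentiating $\langle V\rangle=0$ turns it into $\beta^2h\langle V\bar M\rangle$. Hence

$$
c_N(T)=\beta^2h^2q\theta+\beta^2h\,\zeta\nu\Gamma\,F_N,\qquad F_N=\frac1N\langle\bar M\,G\bar W\rangle. \tag{3}
$$

The first term is the equilibrium specific heat. The barrier enters only through $F_N$.

## 4. Results

At every $T>0$, the limits $F_\infty$ and $c_\infty$ exist (Appendix A.2). Below, the constants $C$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $\nu$, $\tilde\nu$ and the dimension, unless further parameters are held fixed.

Our main result consists of the following four formulas. They hold uniformly for $3\le N\le\infty$, with $\theta^\infty=0$. For $z\ge1$,

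$$
F_N=\frac{z\,\theta^{N+3}}a-\frac{\theta^2}\kappa\Big[1+O(z^{-1/2})\Big]. \tag{4}
$$

For $z\le1/16$, put $\lambda=a/z^2$. Then

$$
F_N=\left[\frac{z\,\theta^N}a+\frac1{(\nu+\kappa z)\,z}\right]\Big[1+O(\sqrt z+\sqrt\lambda)\Big]\qquad\text{if }\lambda\le1, \tag{5}
$$

and for every $\lambda$,

$$
F_N=\frac za\Big[1+O\big(\sqrt z+\min\{Nz,\lambda^{-1/3}\}\big)\Big], \tag{6}
$$

$$
F_N\asymp\frac{z\,\theta^N}a+\frac z{a+z^2}. \tag{7}
$$

Formula (4) is proved in Appendix B, and (5)–(7) in Appendix C. As a check, the three-site solution of [1] for $j=1$ reads $F_3=\theta^6(z^2e^{\beta\Delta}+z^3-z^4-z^5)/\tilde\nu$. Its first term is exactly $z\theta^6/a$, and it satisfies (4)–(7).

We now fix $\mu\neq0$, $\Delta$ and $\zeta$, and let $T\downarrow0$. Consider first $h<0$. For finite $N$, the first term of (4) is asymptotic to $\tilde\nu^{-1}e^{\beta[\Delta-(N+2-j)|h|]}$, while the second vanishes exponentially. For $h>0$, (7) makes $c_N$ positive at low temperature. Therefore

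$$
c_N(T\downarrow0)=-\infty\iff\begin{cases}-\Delta/(N+1)\le\mu<0&(j=1),\\[2pt] 0<\mu\le\Delta/(N+2)&(j=0).\end{cases} \tag{8}
$$

For $N=3$ these are the thresholds $-\Delta/4$ and $\Delta/5$ of [1]. The negative divergence is caused by the single configuration $\varnothing$ and is a finite-size effect. For every fixed $h<0$, $c_\infty$ tends to zero from above.

Consider next $h>0$. By (6) and (7), the specific heat tends to $+\infty$ when $h\le\Delta/(1+j)$ and to zero otherwise, for finite and infinite $N$ alike. The rate of divergence does depend on the size. In the divergent range, every finite ring has

$$
c_N\sim\beta^2h\zeta\,\frac\nu{\tilde\nu}\,e^{\beta[\Delta-(1+j)h]}. \tag{9}
$$

Since $\lambda=\tilde\nu e^{\beta[(2+j)h-\Delta]}$, the infinite system has instead

$$
c_\infty\sim\beta^2h\zeta\times\begin{cases}\dfrac\nu{\nu+j\tilde\nu}\;e^{\beta h},&0<h<\dfrac\Delta{2+j},\\[10pt]\dfrac\nu{\tilde\nu}\;e^{\beta[\Delta-(1+j)h]},&\dfrac\Delta{2+j}<h\le\dfrac\Delta{1+j}.\end{cases} \tag{10}
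$$

At $h=\Delta/(2+j)$, formula (7) gives $c_\infty\asymp\beta^2e^{\beta h}$.

There is thus a new zero-temperature transition, at $\mu=\Delta/3$ for the high-density barrier and at $\mu=-\Delta/2$ for the low-density barrier. In the first regime of (10), the leading behavior does not depend on $\Delta$. For $j=0$ it contains no kinetic parameter at all. In that regime the two terms of (5) cross at

$$
N_*\sim\beta\,[\Delta-(2+j)h]\,e^{\beta h},
$$

so an exponentially large ring is needed to see the bulk value.

The physical picture is that $F_\infty$ equals the density $z$ of facilitators times their lifetime. An isolated facilitator crosses the barrier in a time $1/a$. It can also diffuse to another facilitator and disappear there, which takes a time $1/[(\nu+\kappa z)z^2]$. The extra mobility $\kappa z$ arises when a facilitator creates a neighbor and then disappears itself. The faster mechanism sets the lifetime.

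Negative specific heat does survive in the infinite system, but only near half filling. By (4) and (7), there is a constant $C$ such that $c_\infty>0$ whenever $|\mu|\ge CT$. On the other hand, Appendix B.2 shows that for all parameters and all $N\le\infty$,

$$
F_N\ge\frac{q\theta^2}\kappa\left[\frac\theta{1-(1-e^{-\beta\Delta})\theta^2}-q-\frac{q\theta\nu}{16\kappa}\right]. \tag{11}
$$

At $\mu=0$ the right-hand side is positive as soon as

$$
\frac\nu{\tilde\nu}<32\,\frac{1-e^{-\beta\Delta}}{3+e^{-\beta\Delta}} .
$$

The term linear in $h$ then dominates (3), and $c_\infty<0$ for small $h<0$. In particular, let $\nu<32\tilde\nu/3$ and fix a sufficiently small $s>0$. Then (11) bounds $F_\infty$ from below and (4) bounds it from above, so that

$$
-c_\infty\asymp\frac1T\qquad\text{as }T\downarrow0\text{ along }h=-sT. \tag{12}
$$

Finally, the dimension matters. Take a $d$-dimensional torus with $N$ sites, driven along the first axis and with hopping rate $\nu/2$ in the other directions. Let $k_x=a$ when no neighbor of $x$ is a facilitator, and $k_x=\kappa$ otherwise. Formula (3) still holds, with $W$ counted along the drive. For $d\ge2$ and small $z$, Appendix D proves

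$$
C^{-1}\min\{z/a,\,1\}\le F_\infty\le C\min\{z/a,\,\varrho\},\qquad\varrho=\begin{cases}\log(1/z)&d=2,\\1&d\ge3.\end{cases} \tag{13}
$$

Throughout the range $0<h\le\Delta/(1+j)$, it follows that $c_\infty\asymp T^{-2}$ for $d\ge3$. For $d=2$ the divergence lies between $T^{-2}$ and $T^{-3}$.

## 5. Conclusions

The two anomalies found in [1] for three sites behave differently as the system grows. The negative divergence at fixed Fermi energy disappears, leaving a negative specific heat within a distance of order $T$ from $\mu=0$. The positive divergence persists. In the bulk it is limited by diffusion, so its leading behavior reveals the barrier height only when the barrier is low enough, and its strength depends on the dimension.

We have not determined the prefactor exactly at the transition in (10), the logarithm in two dimensions, or whether (12) holds for $\nu\ge32\tilde\nu/3$.

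## Appendix A. Dirichlet forms and empty intervals

### A.1. The dual norm

Let $\nabla_xf=f|_{\sigma_x=1}-f|_{\sigma_x=0}$. For the bond $(x,x+1)$, let $f_{11},f_{10},f_{01}$ be the values of $f$ with those two occupations prescribed. Put

$$
d_xf=f_{01}-f_{10},\qquad\delta_xf=f_{11}-\tfrac12(f_{10}+f_{01}),\qquad m_x=\tfrac12(\sigma_{x-1}+\sigma_{x+1}).
$$

For coefficients $\gamma_x$ of either sign that do not depend on $\sigma_x$, define

$$
K_\gamma f=-\theta^{-1}\sum_x\gamma_x\,\bar\sigma_x\,\nabla_xf .
$$

Then $L=H+K_k$, where $H$ generates the hopping. The adjoint in the stationary measure is $L^*=H^*+K_k$, where $H^*$ has $p$ and $p'$ exchanged. Let $S$ be the hopping generator with both rates equal to $1/2$. The associated forms are

$$
\mathcal E_\gamma(u,f)=-\langle uK_\gamma f\rangle=q\sum_x\langle\gamma_x\nabla_xu\,\nabla_xf\rangle,\qquad\mathcal E_S(u,f)=-\langle uSf\rangle=\frac{q\theta}2\sum_x\langle d_xu\,d_xf\rangle .
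$$

We abbreviate $\mathcal E(u,u)$ to $\mathcal E(u)$.

Grouping terms by bonds gives

$$
\mathcal E_m(u,f)=\frac{q^2}2\sum_x\big\langle(u_{11}-u_{01})(f_{11}-f_{01})+(u_{11}-u_{10})(f_{11}-f_{10})\big\rangle .
$$

The expression being averaged equals $2\delta_xu\,\delta_xf+\frac12d_xu\,d_xf$. Thus

$$
K_m=\frac z2S+U,\qquad-\langle uUf\rangle=q^2\sum_x\langle\delta_xu\,\delta_xf\rangle. \tag{A.1}
$$

In particular, $\mathcal E_S\le2\mathcal E_m/z$. Since $k\ge\kappa m$, the full Dirichlet form satisfies

$$
\mathcal D(u)=-\langle uLu\rangle=\nu\mathcal E_S(u)+\mathcal E_k(u)\ge\Big(\nu+\frac{\kappa z}2\Big)\mathcal E_S(u)+\kappa q^2\sum_x\langle(\delta_xu)^2\rangle. \tag{A.2}
$$

For centered $g$, let $\|g\|_*=\sup\{\langle ug\rangle:\mathcal D(u)\le1\}$. The Cauchy–Schwarz inequality gives

$$
\|K_\gamma f\|_*^2\le\mathcal E_{|\gamma|}(f)\ \text{ if }|\gamma|\le k,\qquad\|K_\gamma f\|_*^2\le\frac{b^2}\kappa\mathcal E_m(f)\ \text{ if }|\gamma|\le b\,m. \tag{A.3}
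$$

Because $\mathcal D(Gg)=\mathcal D(G^*g)=\langle g\,Gg\rangle$, we also have

$$
\langle g\,Gg\rangle\le\|g\|_*^2,\qquad\langle g\,Gg'\rangle^2\le\langle g\,Gg\rangle\|g'\|_*^2,\qquad\langle gf\rangle^2\le\langle g\,Gg\rangle\|L^*f\|_*^2. \tag{A.4}
$$

The last inequality uses $\langle gf\rangle=-\langle Gg\,L^*f\rangle$.

### A.2. Thermodynamic limit

The product measure satisfies $\operatorname{Var}u\le q\theta\sum_x\langle(\nabla_xu)^2\rangle$. Since $k\ge a$, we get $\mathcal D(u)\ge a\operatorname{Var}u$. Both $M$ and $W$ have variance $O(N)$, so $N^{-1}|\langle\bar Me^{tL}\bar W\rangle|\le Ce^{-at}$.

By translation invariance,

$$
N^{-1}\langle\bar Me^{tL}\bar W\rangle=q\theta\sum_x\big\langle\nabla_x\,e^{tL}[\sigma_0(1-\sigma_1)]\big\rangle .
$$

The rates are bounded and have finite range. At fixed $t$ and fixed parameters, the standard propagation estimate [17, Ch. I] shows that the summands decay exponentially in $|x|$, uniformly in $N$, and that each converges as $N\uparrow\infty$. Dominated convergence gives the existence of $F_\infty$, in any dimension. It therefore suffices to prove the estimates for finite $N$.

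### A.3. The blocked configuration

Let $P=\sum_x\sigma_x\sigma_{x+1}$. Then $\theta K_mM=qM-P$, and hence

$$
\bar W=\theta\bar M+\theta K_mM. \tag{A.5}
$$

Put $J=\mathbf 1_{\{M=1\}}-zN\mathbf 1_\varnothing$. We have $L\mathbf 1_\varnothing=L^*\mathbf 1_\varnothing=aJ$, so $GJ=G^*J=-(\mathbf 1_\varnothing-\theta^N)/a$. The functions

$$
X=\bar M-\theta J,\qquad Y=\bar W-\theta^2J=\theta X+\theta K_mM
$$

are centered and vanish at $\varnothing$. Their cross terms with $J$ therefore vanish, while $\langle J\,GJ\rangle=Nz\theta^N/a$. This gives two exact decompositions:

$$
F_N=\frac{z\theta^{N+3}}a+\frac{\langle X\,GY\rangle}N,\qquad A_N:=\frac{\langle\bar M\,G\bar M\rangle}N=\frac{z\theta^{N+2}}a+\frac{\langle X\,GX\rangle}N. \tag{A.6}
$$

### A.4. Empty intervals

Let $E_n$ count the sites $x$ with $\sigma_{x+1}=\dots=\sigma_{x+n}=0$. Thus $E_0=N$, $E_1=N-M$, $E_{N-1}=\mathbf 1_{\{M=1\}}+N\mathbf 1_\varnothing$ and $E_N=N\mathbf 1_\varnothing$. Also

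$$
\langle\bar ME_n\rangle=-Nnq\theta^n. \tag{A.7}
$$

For the auxiliary rates $\hat\gamma_x=p\sigma_{x+1}+p'\sigma_{x-1}$, the empty-interval equation [14,15] reads

$$
(H+K_{\hat\gamma})E_n=\nu\big[(E_{n-1}-E_n)-(1+z)(E_n-E_{n+1})\big],\qquad1\le n<N. \tag{A.8}
$$

To verify it, take an interval whose only facilitator is at its right end. That facilitator leaves at rate $p$, by hopping if the next site is free and by disappearing if it is not. The corresponding rate at the left end is $p'$. An empty interval is invaded by a left neighbor at rate $p+zp'$, and by a right neighbor at rate $p'+zp$. Finally, each of the patterns $10^n$ and $0^n1$ occurs $E_n-E_{n+1}$ times.

The right-hand side of (A.8) depends only on $p+p'$. Comparing with the symmetric case, every linear combination $f$ of $E_1,\dots,E_{N-1}$ satisfies

$$
Hf=\nu Sf-K_\omega f,\qquad H^*f=\nu Sf+K_\omega f,\qquad\omega_x=\tfrac12(p-p')(\sigma_{x+1}-\sigma_{x-1}). \tag{A.9}
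$$

Note that $|\omega|\le\nu m$. Summing the symmetric version of (A.8) over $n$ gives

$$
(S+K_m)Q=(1+z)\bar M-J=X/\theta,\qquad Q=\sum_{n=1}^{N-1}E_n. \tag{A.10}
$$

Call the distances $\ell_i$ between consecutive facilitators *gaps*. Away from $\varnothing$, $Q=\sum_i\ell_i(\ell_i-1)/2$. Let $\ell_x^-$ and $\ell_x^+$ be the distances from $x$ to the nearest other facilitator on the left and on the right, both equal to $N$ if there is none. Then $\nabla_xQ=-\ell_x^-\ell_x^+$ when another facilitator exists, and $|\nabla_xQ|\le\ell_x^-\ell_x^+$ always.

Each $\ell_x^\pm$ is decreasing in $\sigma$ and is dominated by a geometric variable, so $\langle\sigma_{x\mp1}(\ell_x^\pm)^2\rangle\le2/q$. Hence $\mathcal E_m(Q)\le2N$ and $\mathcal E_S(Q)\le4N/z$. Combining (A.2), (A.3) and (A.10),

$$
\|X\|_*\le\theta\sqrt N\left[\Big(\frac4{z(\nu+\kappa z/2)}\Big)^{1/2}+\Big(\frac2\kappa\Big)^{1/2}\right]. \tag{A.11}
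$$

## Appendix B. Abundant facilitators

### B.1. Proof of (4)

For $z\ge1$, (A.11) gives $\|X\|_*^2\le18N\theta^2/\kappa$.

Put $\gamma=k-\kappa m$. Then $0\le\gamma\le k$, and $\gamma_x$ vanishes when both neighbors of $x$ are facilitators. By (A.3), $\|K_\gamma M\|_*^2\le2N\kappa\theta$. Hopping conserves $M$, so $\kappa K_mM=LM-K_\gamma M$ and

$$
\langle X\,GY\rangle=-\frac\theta\kappa\langle X\bar M\rangle+\theta\langle X\,GX\rangle-\frac\theta\kappa\langle X\,GK_\gamma M\rangle .
$$

By (A.4), the last two terms are $O(N\theta^{5/2}/\kappa)$. Moreover, $\langle X\bar M\rangle=Nq\theta(1-\theta^{N-1})$. Substituting in (A.6) proves (4).

### B.2. Proof of (11)

Since $\nabla_xP=2m_x$, we have $K_kP=2\kappa K_mM$. We also have $K_\omega P=0$, because it is proportional to $\sum_x\bar\sigma_x(\sigma_{x+1}-\sigma_{x-1})=0$. As $P=N-2E_1+E_2$, (A.9) gives $HP=\nu SP$. Therefore $2\kappa K_mM=LP-\nu SP$.

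Let $v=G^*\bar M$. From (A.5) and $\langle\bar MP\rangle=2Nq^2\theta$,

$$
NF_N=\theta\,\mathcal E_k(v)+\theta\nu\Big[\mathcal E_S(v)+\frac{\mathcal E_S(v,P)}{2\kappa}\Big]-\frac{Nq^2\theta^2}\kappa .
$$

We have $\mathcal E_k(v,M)=-\langle vLM\rangle=Nq\theta$ and $\mathcal E_k(M)=Nq\langle k_x\rangle$. By Cauchy–Schwarz,

$$
\mathcal E_k(v)\ge\frac{Nq\theta^2}{\langle k_x\rangle},\qquad\langle k_x\rangle=\kappa\big[1-(1-e^{-\beta\Delta})\theta^2\big].
$$

Completing the square shows that $\mathcal E_S(v)+\mathcal E_S(v,P)/(2\kappa)\ge-\mathcal E_S(P)/(16\kappa^2)$. Finally, $d_xP=\sigma_{x+2}-\sigma_{x-1}$ gives $\mathcal E_S(P)\le Nq^2\theta^2$. This proves (11).

## Appendix C. Rare facilitators

Here $z\le1/16$. For both barriers, $\kappa\ge\tilde\nu$ and $\kappa z\le\tilde\nu$.

### C.1. Reduction to the density autocorrelation

The last inequality of (A.4), with $g=\bar M$ and $f=M$, gives $A_N\ge q\theta^2/\kappa$. Also $\|K_mM\|_*^2\le Nq^2/\kappa$. By (A.4) and (A.5),

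$$
|F_N-\theta A_N|\le\theta q\sqrt{A_N/\kappa}\le\sqrt q\,A_N. \tag{C.1}
$$

It thus suffices to prove (5)–(7) for $A_N$.

From $\langle u\bar M\rangle=q\theta\sum_x\langle\nabla_xu\rangle$ and $k\ge a$ we get $\|\bar M\|_*^2\le Nq\theta^2/a$. Together with (A.6), this yields

$$
z\theta^{N+2}/a\le A_N\le z/a. \tag{C.2}
$$

On the ring, (A.11) gives in addition

$$
\langle X\,GX\rangle\le CN/z. \tag{C.3}
$$

### C.2. Proof of (6) and (7)

Let $\epsilon=\frac14\min\{1,\lambda^{-1/3}\}$ and $\xi=\lceil\epsilon/z\rceil$, so that $(\xi+3)z\le\epsilon+4z\le1/2$. We claim that

$$
A_N\ge\frac{q\theta^2}a\left[\frac{1-\epsilon-4z}{1+C(\lambda\epsilon)^{-1/2}}\right]^2. \tag{C.4}
$$

For $N\le\xi+1$ this follows from (C.2). For $N\ge\xi+2$, take

$$
f=\frac{E_1-E_{\xi+1}}\xi=\frac1\xi\sum_i\min\{\ell_i-1,\xi\}.
$$

By (A.7), $\langle\bar Mf\rangle\ge Nq\theta[1-(\xi+1)q]$.

The gap representation shows that $|\nabla_xf|\le1$, and that $\nabla_xf=-\xi^{-1}\mathbf 1_{\{\ell_x^\mp\le\xi\}}$ when $\sigma_{x\pm1}=1$. Hence $\mathcal E_m(f)\le Nq^3/\xi$. Since $k\le a+2\kappa m$,

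$$
\mathcal D(f)\le Naq+(2\nu/z+2\kappa)\,\mathcal E_m(f)\le Naq+CNz^2/\xi .
$$

By (A.9), $L^*f=(\nu S+K_k)f+K_\omega f$, so

$$
\|L^*f\|_*\le\mathcal D(f)^{1/2}+\nu\,[\mathcal E_m(f)/\kappa]^{1/2}\le\sqrt{Naq}\,\big[1+C(\lambda\epsilon)^{-1/2}\big].
$$

The last inequality of (A.4) now proves (C.4).

Formula (6) follows from (C.2) and (C.4). The bound (C.4) also gives $A_N\ge C^{-1}z/(a+z^2)$. With (A.6), (C.2) and (C.3), that proves (7).

### C.3. A bound for patterns

Let $H'$ be a hopping generator with bounded rates $r$ to the right and $r'$ to the left. Let $\chi$ be the indicator of a prescribed pattern on an interval $I=[s,t]$, with facilitators at both ends. Write $\langle uH'\chi\rangle=\langle\chi\,(H')^*u\rangle$ as a sum over bonds.

If the bond $(y,y+1)$ does not meet $I$, exchanging $\sigma_y$ and $\sigma_{y+1}$ in the average shows that it contributes $(r-r')\langle\chi u(\sigma_y-\sigma_{y+1})\rangle$. These contributions telescope to

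$$
(r-r')\langle\chi u(\bar\sigma_{t+1}-\bar\sigma_{s-1})\rangle=(r-r')\,q\theta\,\langle\chi(\nabla_{t+1}u-\nabla_{s-1}u)\rangle .
$$

They are absent if fewer than two sites lie outside $I$. Consequently,

$$
|\langle uH'\chi\rangle|\le C\Big\langle\chi\Big(\sum_b|d_bu|+q\sum_y|\nabla_yu|\Big)\Big\rangle .
$$

Here $b$ runs over the bonds joining a facilitator of $I$ to a site with $\sigma=0$, and $y$ runs over the outer neighbors of $I$. At those sites $k_y=\kappa$.

Now consider a family of such patterns $\chi_\alpha$, each containing a bounded number of facilitators. Suppose that in any configuration, each facilitator belongs to a bounded number of the patterns that occur. Each $b$ and each $y$ is then counted a bounded number of times, and Cauchy–Schwarz against $\mathcal D(u)$ gives

$$
\Big\|H'\sum_\alpha w_\alpha\chi_\alpha\Big\|_*^2\le C\sum_\alpha w_\alpha^2\langle\chi_\alpha\rangle. \tag{C.5}
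$$

### C.4. Proof of (5)

The function $Q$ needs a correction on adjacent pairs of facilitators, because $\kappa$ can be of order $1/z$. Put

$$
f=Q+R,\qquad R=\frac12\sum_x\sigma_x(\sigma_{x+1}\ell_x^-+\sigma_{x-1}\ell_x^+),\qquad D=\nu+\kappa z .
$$

We show that $f$ nearly solves the adjoint Poisson equation:

$$
\|L^*f-DX/\theta\|_*^2\le CN(1+a/z^3). \tag{C.6}
$$

Write $k=2\kappa m+\gamma$, with $\gamma_x=a\mathbf 1_{\{m_x=0\}}-\kappa\sigma_{x-1}\sigma_{x+1}$. By (A.1), (A.9) and (A.10),

$$
L^*f-DX/\theta=K_{\omega-Dm}Q+(H^*+\kappa zS)R+K_\gamma f+2\kappa Uf .
$$

We bound the four terms in turn.

*First term.* By (A.3), its squared norm is at most $C\mathcal E_m(Q)/\kappa\le CN$.

*Second term.* The function $R$ is a sum over the translates of the patterns $10^{\ell-1}11$ and their mirror images, with weights $\ell/2$ for $1\le\ell<N$. (For $\ell=N-1$ the two end sites coincide and the pattern fixes the whole ring.) A facilitator belongs to at most six occurring patterns. Moreover,

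$$
\sum_\alpha w_\alpha^2\langle\chi_\alpha\rangle=\frac N2\langle\sigma_x\sigma_{x+1}(\ell_x^-)^2\rangle\le N .
$$

Since $H^*+\kappa zS$ has bounded rates, (C.5) bounds the squared norm by $CN$.

*Third term.* Let $\Lambda_x$ be the sum of the distances from $x$ to the second other facilitator on each side, with $\Lambda_x=2N$ if there are fewer than two others. It is decreasing in $\sigma$, and $\langle\Lambda_x^n\rangle\le Cq^{-n}$ for $n\le4$.

In $R$, a gap contributes half its length for each neighboring gap of length one. A flip at $x$ therefore affects only gaps within the range spanned by $\Lambda_x$, and $|\nabla_xR|\le\Lambda_x$. It follows that $|\nabla_xf|\le2\Lambda_x^2$ always, and $|\nabla_xf|\le2\Lambda_x$ when $m_x>0$. Since $|\gamma|\le k$,

$$
\|K_\gamma f\|_*^2\le\mathcal E_{|\gamma|}(f)\le CNq\,(a\,q^{-4}+\kappa)\le CN(1+a/z^3).
$$

*Fourth term.* Suppose that $\sigma_{x-1}=\sigma_{x+2}=0$. With both sites of the bond $(x,x+1)$ occupied, let $\ell,\ell'\ge2$ be the gaps on its two sides. Let $e,e'\in\{0,1\}$ indicate whether the next gaps outward have length one, with $e=e'=0$ if there is no other facilitator. Comparing the three states of the bond gives

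$$
\delta_xQ=-\frac{\ell+\ell'}2,\qquad\delta_xR=\frac{\ell+\ell'}2-\frac{e+e'}4 .
$$

The large terms cancel, and $|\delta_xf|\le1/2$.

Otherwise, one of two specified sites is a facilitator. Now $\delta_xf$ is the mean of $\nabla_xf|_{\sigma_{x+1}=1}$ and $\nabla_{x+1}f|_{\sigma_x=1}$. By monotonicity of $\Lambda$, this case contributes at most $Cq\langle\Lambda_x^2\rangle\le C/q$ to $\langle(\delta_xf)^2\rangle$. From (A.1) and (A.2),

$$
\|2\kappa Uf\|_*^2\le4\kappa q^2\sum_x\langle(\delta_xf)^2\rangle\le CN\kappa q\le CN .
$$

This proves (C.6).

Next use $\langle Xf\rangle=-\langle GX\,L^*f\rangle$, together with $\mathcal D(GX)\le CN/z$ from (C.3). We obtain

$$
\frac{\langle X\,GX\rangle}N=-\frac\theta D\,\frac{\langle Xf\rangle}N+O\Big(\frac{\sqrt z+\sqrt\lambda}z\Big). \tag{C.7}
$$

Only a static average remains.

We have $\langle JR\rangle=0$ and $\langle R\rangle=Nq(1-\theta^{N-1})$, so $\langle XR\rangle=q\theta\,\partial_q\langle R\rangle=O(Nq)$. We also have $\langle JQ\rangle=-Nq\theta^{N-1}N(N-1)/2$. With (A.7) and $y=Nq$,

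$$
-\frac{\langle XQ\rangle}N=q\sum_{n=1}^{N-1}n(\theta^n-\theta^N)=\frac\theta q+O\Big(\frac{\theta^N(1+y)^2}q\Big).
$$

Let $\lambda\le1$. If $y\le\lambda^{-1/4}$, then $\theta^N(1+y)^2\le4\sqrt\lambda\,\theta^N/\lambda$. If $y>\lambda^{-1/4}$, then $\theta^N(1+y)^2\le e^{-y}(1+y)^2\le C\sqrt\lambda$. In both cases the last error is at most $C\sqrt\lambda\,(z\theta^N/a+1/z)$. Inserting (C.7) in (A.6) and using (C.1) proves (5).

## Appendix D. Higher dimensions

Define $m_x$ with the two neighbors along the drive. Then (A.3)–(A.6), (C.1) and (C.2) hold unchanged, and it suffices to bound $A_N$.

*Lower bound.* Let $P'$ count the adjacent pairs of facilitators in all directions, and take $f=M-P'$. Then $\langle\bar Mf\rangle=Nq\theta(1-2dq)$. The gradient $\nabla_xf$ is bounded and vanishes when $x$ has exactly one facilitating neighbor. Hence

$$
\|K_kf\|_*^2\le CNq(a+\kappa q^2)\le CNz(a+z).
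$$

The proof of (C.5) applies to adjacent pairs. The telescoping is done along each driven line, and transverse bonds that miss the pair contribute zero. Thus $\|H^*f\|_*^2=\|H^*P'\|_*^2\le CNq^2$. By (A.4), $A_N\ge C^{-1}z/(a+z)$.

*Upper bound.* Given $u$ and a configuration $\sigma$, put $g(x)=(1-\sigma_x)\nabla_xu$. Then

$$
\langle uX\rangle=q\Big\langle\mathbf 1_{\{\sigma\ne\varnothing\}}\sum_xg(x)\Big\rangle. \tag{D.1}
$$

For a set $B$, let $\mathcal G_B$ be the sum of $(g(x)-g(y))^2$ over the bonds in $B$. Across a bond with no facilitator, the difference of $g$ is $\pm d_bu$. Across a bond with one facilitator, it is the gradient of $u$ for a facilitated flip. Across a bond with two, it is zero. Hence $\langle\mathcal G_{\rm torus}\rangle\le C\mathcal D(u)/q$.

The effective resistance between any two sites of a cube of side $\ell$ is at most $C\varrho_\ell$, where $\varrho_\ell=\log(2\ell)$ for $d=2$ and $\varrho_\ell=1$ for $d\ge3$ [18, Ch. 2]. Since $g$ vanishes on facilitators, $g(x)^2\le C\varrho_\ell\,\mathcal G_B$ throughout any such cube $B$ that contains one.

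By Appendix A.2 we may take the side of the torus to be a large power of two. Partition the torus into nested dyadic cubes of sides $\ell_n=2^n\ell_0$, where $1\le q\ell_0^d<2^d$. If $\sigma\ne\varnothing$, each site lies in a smallest such cube that contains a facilitator. When that cube has level $n\ge1$, one of its $2^d$ subcubes contains none. For a given cube, this event has probability at most $\pi_n=2^d\exp(-2^{d(n-1)})$. Put $\pi_0=1$.

Applying Cauchy–Schwarz at each level in (D.1),

$$
|\langle uX\rangle|\le Cq\sum_{n\ge0}\big(N\ell_n^d\,\varrho_{\ell_n}\pi_n\big)^{1/2}\langle\mathcal G_{\rm torus}\rangle^{1/2}\le C\big(N\varrho\,\mathcal D(u)\big)^{1/2}.
$$

Thus $A_N\le z\theta^{N+2}/a+C\varrho$. Letting $N\uparrow\infty$ and using (C.1) and (C.2) completes the proof of (13).
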